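\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{Small spherical codes and a jump beyond the Rankin bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximum number $M(n,\alpha)$ of unit vectors in $\R^n$ with pairwise inner products at most $\alpha$. The excess $E(n,\theta)=M(n,\theta/n)-2n$ over the Rankin bound was known to lie between the orders $\theta^2$ and $\theta^3$. We prove that
\[
E(n,\theta)=(2+o(1))\theta^2
\]
when $\theta\to\infty$ and $\theta=o(n^{1/4})$, and that $E(n,\theta)$ has order $\theta^3$ when $16n^{1/4}\leq\theta\leq cn^{1/3}$. Thus, the excess jumps from order $n^{1/2}$ to order $n^{3/4}$ while $\theta$ changes by a constant factor. This determines, up to an absolute constant factor, the least maximum inner product of $2n+k$ unit vectors in $\R^n$ for all large $n$ and all $1\leq k\leq n$. We also obtain a new bound for binary codes just outside the Plotkin range.
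\end{abstract}

\maketitle

\section{Introduction}
An \emph{$\alpha$-code} in $\R^n$ is a set of unit vectors whose pairwise inner products are at most $\alpha$. Let $M(n,\alpha)$ be the maximum size of such a code, and let $\rho(n,N)$ be the least $\alpha$ with $M(n,\alpha)\geq N$. Finding $\rho(n,N)$ is the Tammes problem in dimension $n$. Rankin \cite{Rankin} solved it for $N\leq2n$ and proved that $M(n,0)=2n$. Little is known for $N>2n$; see Cohn, de Laat, and Leijenhorst \cite{CLL}. The first range to consider is $N=2n+k$ with $1\leq k\leq n$.

A regular simplex together with its negative is a $(1/n)$-code of size $2n+2$. We therefore write $\alpha=\theta/n$ and define the \emph{excess}
\[
E(n,\theta)=M(n,\theta/n)-2n.
\]
For fixed $\theta$, the linear programming bound of Levenshtein \cite{Lev} gives $E(n,\theta)\leq(\theta+o(1))n$.

Bukh and Cox \cite{BC} studied antipodal codes, which are closed under negation. Their constructions give $E(n,\theta)\geq(2-\eta)\theta^2$ for every $\eta>0$, every sufficiently large fixed $\theta$, and all large $n$. By the Welch bound \cite{Welch}, antipodal codes cannot do asymptotically better. Balla \cite{Small} treated arbitrary codes and proved that the excess is $O(\theta^3)$ for $\theta=o(n^{1/3})$. In particular, $M(n,\theta/n)=(2+o(1))n$ in this range, which settled a conjecture of Tiet\"av\"ainen \cite{Tiet} on binary codes. He also showed that the exponent $1/3$ is best possible. These results place $n\rho(n,2n+k)$ between the orders $k^{1/3}$ and $k^{1/2}$, and leave open which order is correct.

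In this paper, we close this gap. We prove that there are absolute constants $c_0,C_0>0$ such that
\begin{equation}\label{eq:introupper}
E(n,\theta)\leq2\left\lfloor\left(1+C_0(\theta^4/n)^{1/3}\right)\theta^2\right\rfloor
\qquad(1/2\leq\theta\leq c_0n^{1/4}).
\end{equation}
In particular, $E(n,\theta)\leq2\lfloor\theta^2\rfloor$ for fixed $\theta$ and all large $n$. The constant $2$ is sharp: if $\theta\to\infty$ and $\theta=o(n^{1/4})$, then $E(n,\theta)=(2+o(1))\theta^2$.

We also show that the exponent $1/4$ marks a jump. For $16n^{1/4}\leq\theta\leq n^{1/3}$, we construct codes with excess of order $\theta^3$. Consequently, for all large $n$,
\begin{equation}\label{eq:introrho}
n\rho(n,2n+k)\asymp
\begin{cases}
k^{1/2},&1\leq k\leq n^{1/2},\\
n^{1/4},&n^{1/2}\leq k\leq n^{3/4},\\
k^{1/3},&n^{3/4}\leq k\leq n.
\end{cases}
\end{equation}
In the middle range, the number of extra points grows by a factor of $n^{1/4}$ while the optimal inner product changes only by a constant factor. R\"aty, Sudakov, and Tomon \cite{RST} found a comparable division into three ranges for the second eigenvalue of dense regular graphs.

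The plan of the proof comes from Gupta's work \cite{Gupta} on the largest order of a connected $k$-regular graph with second eigenvalue at most $\theta$. There, an inequality of Balla \cite{Equi} bounds the excess of the order over $2k$ by a cubic in $\theta$. Gupta replaces the cubic by a sharp quadratic. He views the graph as a Gram matrix and switches by the signs of an eigenvector to expose a sparse graph, which is a perfect matching when $\theta<2$. His extremal examples are complements.

We apply this plan to a weighted graph attached to the code. We show that its heavy edges form an almost perfect matching, and we switch the matched pairs by the signs of linear dependencies. The Alon-Boppana step of \cite{Gupta} is replaced by a positive semidefinite majorant for the absolute value of a Gram matrix. This majorant adapts a weighted quadratic estimate of Bukh and Cox \cite{BC}.

Section~\ref{sec:cubic} proves the cubic bound in the form we need, and Section~\ref{sec:lower} gives the constructions. Section~\ref{sec:exact} proves \eqref{eq:introupper} and applies it to binary codes. The jump and \eqref{eq:introrho} are proved in Section~\ref{sec:jump}. Section~\ref{sec:questions} lists the questions that remain.

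\section{Preliminaries}\label{sec:prelim}
The all-ones vector and matrix are $\one$ and $J$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $A_S$ is the principal submatrix of $A$ indexed by $S$. All constants in $O$, $\Omega$, $\Theta$, and $\asymp$ are absolute. Adding a new coordinate vector and its negative to a code shows that
\begin{equation}\label{eq:pad}
M(n+1,\alpha)\geq M(n,\alpha)+2\qquad(0\leq\alpha<1).
\end{equation}

Let $X$ be an $\alpha$-code in $\R^n$ with $0<\alpha<1$, and let $\beta=\alpha/(1-\alpha)$. In the upper bound proofs, we multiply every vector of $X$ by $(1-\alpha)^{-1/2}$. The Gram matrix of $X$ then becomes
\begin{equation}\label{eq:Gram}
H=I-W+\beta J,
\end{equation}
where $W$ is symmetric and has nonnegative entries and zero diagonal. We regard $W$ as a weighted graph on $X$. The matrix $H$ is positive semidefinite and has rank at most $n$. A \emph{dependency} is a vector $\varphi\in\R^X$ with $\sum_x\varphi(x)x=0$, or equivalently $H\varphi=0$.

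For every $S\subseteq X$, we have $W_S\preceq I+\beta J$. Hence, $W_S$ has at most one eigenvalue greater than $1$, and the Perron-Frobenius theorem gives
\begin{equation}\label{eq:norm}
\|W_S\|\leq1+\beta|S|.
\end{equation}

Let $p$ be an odd prime, let $\chi$ be the quadratic character of $\F_p$ with $\chi(0)=0$, and let $\omega=\exp(2\pi i/p)$. We use two standard evaluations \cite[Chapter 5]{LN}:
\begin{equation}\label{eq:chars}
\sum_{y\in\F_p}\chi(y-x)\chi(y-x')=-1\quad(x\neq x'),\qquad
\sum_{y\in\F_p}\omega^{\lambda y^2+by}=\chi(\lambda)G\,\omega^{-b^2/(4\lambda)}\quad(\lambda\neq0),
\end{equation}
where the Gauss sum $G$ satisfies $G^2=\chi(-1)p$.

\section{A cubic upper bound on $E(n,\theta)$}\label{sec:cubic}
In this section, $1/2\leq\theta\leq n/100$, and $X$ is a $(\theta/n)$-code in $\R^n$ of size $N=2n+k$ with $1\leq k\leq n$. Then $\beta\leq1/99$, $\beta N=O(\theta)$, and $\|W\|=O(\theta)$. Let
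\[
h(\lambda)=(1+\lambda)^2(1-\lambda)=1+\lambda-\lambda^2-\lambda^3,
\qquad
g_x=x+\sum_{y\in X}W_{xy}\,y\quad(x\in X).
\]
The bound on $k$ in the next lemma is due to Balla \cite{Small}. We include a proof because we need the other estimates.

\begin{lemma}\label{lem:cubic}
We have
\[
k=O(\theta^3),\qquad \tr W^2\geq N-2,\qquad \sum_{x\in X}\|g_x\|^2=O(\theta^3).
\]
Moreover, for every $S\subseteq X$, the eigenvalues $\lambda$ of $W_S$, counted with multiplicity, satisfy
\begin{equation}\label{eq:hsum}
\sum_\lambda|h(\lambda)|\leq|S|-\tr W_S^2+O(\theta^3).
\end{equation}
\end{lemma}
\begin{proof}
The matrix $W$ acts as the identity on $\ker H\cap\one^\perp$, which has dimension at least $N-n-1=(N+k-2)/2$. Since $\tr W=0$, the absolute values of the eigenvalues of $W$ sum to at least $N+k-2$. By Cauchy-Schwarz,
\[
\tr W^2\geq\frac{(N+k-2)^2}{N}\geq N+2k-4\geq N-2.
\]
For every $S$, we have $\tr W_S=0$ and $\tr W_S^3\geq0$, so $\tr h(W_S)\leq|S|-\tr W_S^2$. Therefore,
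\[
\sum_x\|g_x\|^2=\tr\bigl((I+W)H(I+W)\bigr)
=\tr h(W)+\beta\|(I+W)\one\|^2\leq4-2k+O(\theta^3).
\]
The left-hand side is nonnegative, so both it and $k$ are $O(\theta^3)$.

Finally, $h\geq0$ on $(-\infty,1]$. At most one eigenvalue of $W_S$ lies outside this interval, and it is $O(\theta)$. This proves \eqref{eq:hsum}.
\end{proof}

\section{Complements of frames and lower bounds on $E(n,\theta)$}\label{sec:lower}
Both constructions use the following lemma. The case $T=0$ gives the antipodal codes of \cite{BC}. A nonzero $T$ costs dimensions, but its negative entries allow $Q$ to have larger entries.

\begin{lemma}\label{lem:complement}
Let $0\leq\alpha<1$, and let $Q\preceq I$ and $T\succeq0$ be real symmetric $m\times m$ matrices with
\[
Q_{ii}=T_{ii}\leq\tfrac12,\qquad |Q_{ij}|+T_{ij}\leq\alpha\quad(i\neq j).
\]
Let $e=\dim\ker(I-Q)$ and $f=\operatorname{rank}T$. Then $M(n,\alpha)\geq2n+2(e-f)$ for every $n\geq m-e+f$.
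\end{lemma}
\begin{proof}
Choose $u_1,\ldots,u_m\in\R^{m-e}$ with Gram matrix $I-Q$ and $z_1,\ldots,z_m\in\R^f$ with Gram matrix $T$. The $2m$ vectors $(\pm u_i,z_i)$ have length $1$. Two vectors with the same index $i$ have inner product $2T_{ii}-1\leq0$. Two vectors with indices $i\neq j$ have inner product $\pm Q_{ij}+T_{ij}\leq\alpha$. This proves the case $n=m-e+f$, and \eqref{eq:pad} gives the rest.
\end{proof}

We first give a version of the construction of Bukh and Cox in which $\theta$ may grow with $n$. Placing orthogonal systems on the lines of a design is an idea from \cite{WB,FMT}.

\begin{theorem}\label{thm:quadlower}
Let $p$ be an odd prime, let $2\leq\kappa<p$ be an integer, and let $n\geq2\kappa p^2$. Then
\[
M\left(n,\frac{\kappa p}{(\kappa-1)(n-\kappa p^2)}\right)\geq2n+2p(p-\kappa).
\]
In particular, $E(n,4p)\geq2p(p-2)$ for $n\geq4p^2$.
\end{theorem}
\begin{proof}
Choose $\kappa$ parallel classes of lines in $\F_p^2$, and identify each chosen line $\ell$ with $\F_p$. For $x\in\ell$, let $a_{\ell,x}\in\R^{\F_p^2}$ have value $\chi(y-x)$ at $y\in\ell$ and value $0$ elsewhere. There are $L=\kappa p^2$ such vectors, each of squared length $p-1$. Distinct lines share at most one point, so \eqref{eq:chars} shows that their pairwise inner products lie in $\{0,1,-1\}$. It also gives
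\[
\sum_{\ell,x}a_{\ell,x}a_{\ell,x}^T=\kappa pI-\sum_\ell\one_\ell\one_\ell^T,
\]
where $\one_\ell$ is the indicator vector of $\ell$. The largest eigenvalue of this matrix is $\kappa p$, with multiplicity at least $p^2-\kappa p$.

Let $B$ be the Gram matrix of the $L$ vectors minus $(p-1)I$. Then $B$ has zero diagonal and entries in $\{0,1,-1\}$. Its largest eigenvalue is $\lambda=(\kappa-1)p+1$, with multiplicity at least $p(p-\kappa)$. Let $r=\lfloor n/L\rfloor$, and apply Lemma~\ref{lem:complement} with $m=rL$, $Q=(B\otimes J_r)/(\lambda r)$, and $T=0$. The entries of $Q$ have absolute value at most
\[
\frac1{\lambda r}\leq\frac{L}{\lambda(n-L)}\leq\frac{\kappa p}{(\kappa-1)(n-\kappa p^2)}.
\]
This proves the first assertion. The second is the case $\kappa=2$.
\end{proof}

For the second construction, we need vectors whose positive inner products are much smaller than their negative ones. The vectors below come from an elliptic quadric. They are close relatives of the codes that Cameron, Goethals, and Seidel \cite{CGS} obtained from generalized quadrangles.

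\begin{lemma}\label{lem:quadric}
Let $p$ be an odd prime and let $D=p^2(p-1)$. There are $p^4$ vectors in $\R^D$ of squared length $D$ with pairwise inner products at most $p$. They can be divided into $p$ classes of size $p^3$ such that $\sum vv^T=p^3I$ on each class.
\end{lemma}
\begin{proof}
Let $\nu\in\F_p$ be a nonsquare. For $y,b\in\F_p^2$, let $F(y)=y_1^2-\nu y_2^2$ and $F^*(b)=b_1^2-\nu^{-1}b_2^2$. For $g=(a,b,c)\in\F_p\times\F_p^2\times\F_p$, define $v_g\in\mathbb C^D$ by
\[
v_g(s,y)=\omega^{as+b\cdot y+cF(y)/s}\qquad(s\in\F_p\setminus\{0\},\ y\in\F_p^2).
\]
The Hermitian inner product of $v_g$ and $v_{g'}$ is $\Gamma(g-g')$, where $\Gamma(g)$ is the sum of the coordinates of $v_g$.

Let $g\neq0$. If $c=0$, then $\Gamma(g)=-p^2$ for $b=0$, and $\Gamma(g)=0$ for $b\neq0$. If $c\neq0$, we sum over $y_1$ and $y_2$ using \eqref{eq:chars}. Since $\chi(-\nu)G^2=-p$, this gives
\[
\Gamma(g)=-p\sum_{s\neq0}\omega^{s(a-F^*(b)/(4c))}\in\{p,\,-p(p-1)\}.
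\]
Thus, the Gram matrix is real and its off-diagonal entries are at most $p$. It has rank at most $D$, so it is also the Gram matrix of $p^4$ vectors in $\R^D$.

Divide the vectors into classes according to $c$. For fixed $c$, orthogonality of characters gives $\sum_{a,b}v_gv_g^*=p^3I$. Hence, the Gram matrix of each class is $p^3$ times a projection of rank $D$. The corresponding real vectors therefore satisfy $\sum vv^T=p^3I$.
\end{proof}

\begin{theorem}\label{thm:cubiclower}
If $p$ is an odd prime and $4p^3\leq n\leq p^4$, then $E(n,8p)\geq2p^2(p-1)$.
\end{theorem}
\begin{proof}
Let $r=\lfloor n/(2p^3)\rfloor$, so that $2\leq r\leq p/2$. Form two disjoint blocks, each consisting of $r$ classes from Lemma~\ref{lem:quadric}. Together they contain $m=2rp^3$ vectors, and $n/2\leq m\leq n$. Let $T$ be the Gram matrix of these vectors divided by $rp^3$. Obtain $Q$ from $T$ by replacing the entries between the two blocks by zero.

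The matrix $T$ has rank $D$. Each block satisfies $\sum vv^T=rp^3I$, so $Q$ is an orthogonal projection of rank $2D$. Also, $Q_{ii}=T_{ii}=D/(rp^3)<1/2$. For $i\neq j$, the entry $Q_{ij}$ is $0$ or $T_{ij}$. Hence,
\[
|Q_{ij}|+T_{ij}\leq2\max\{T_{ij},0\}\leq\frac{2p}{rp^3}=\frac{4p}m\leq\frac{8p}n.
\]
Lemma~\ref{lem:complement} applies with $e=2D$ and $f=D$.
\end{proof}

\section{The asymptotic value of $E(n,\theta)$}\label{sec:exact}
Let $c_0>0$ be a sufficiently small absolute constant. In Lemmas~\ref{lem:matching}--\ref{lem:switch}, we assume that
\[
\tfrac12\leq\theta\leq c_0n^{1/4},\qquad \eps=(\theta^4/n)^{1/3},
\]
and that $X$ is a $(\theta/n)$-code in $\R^n$ of size $N=2n+k$ with $1\leq k\leq n$. Then $\eps\leq c_0^{4/3}$, and Section~\ref{sec:cubic} applies. Note that $\beta\theta^3=O(\eps^3)$ and that $\theta^j/n=O(\eps^3)$ for $0\leq j\leq4$.

Call an edge $xy$ \emph{heavy} if $W_{xy}\geq3/4$. If $xy$ and $xz$ were distinct heavy edges, then \eqref{eq:Gram} would give
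\[
\left\|\tfrac32x+y+z\right\|^2\leq\tfrac{17}4-\tfrac92+\tfrac{49}4\beta<0.
\]
Thus, the heavy edges form a matching $x_1y_1,\ldots,x_my_m$. Let $w_i=W_{x_iy_i}$, and let $R$ be the set of unmatched points. Since $\|x_i+y_i\|^2=2(1+2\beta-w_i)$, we have $3/4\leq w_i\leq1+2\beta$. Define the \emph{defect} of a point $u$ by
\[
\delta_u=\max\{1-w_i,0\}\quad(u\in\{x_i,y_i\}),\qquad \delta_u=1\quad(u\in R).
\]

\begin{lemma}\label{lem:matching}
We have $\sum_{u\in X}\delta_u=O(\theta^3)$ and
\begin{equation}\label{eq:Rlower}
\|W_R^2-I\|_F^2\geq|R|/6.
\end{equation}
\end{lemma}
\begin{proof}
We first prove \eqref{eq:Rlower}. For $x\in R$, let $r_x=\sum_{y\in R}W_{xy}^2$. Since $W$ is nonnegative,
\[
\sum_{\substack{y,z\in R\\ y\neq z}}(W_R^2)_{yz}^2
\geq\sum_{x\in R}\sum_{\substack{y,z\in R\\ y\neq z}}W_{xy}^2W_{xz}^2
=\sum_{x\in R}\Bigl(r_x^2-\sum_{y\in R}W_{xy}^4\Bigr).
\]
Every entry of $W_R$ is less than $3/4$. Hence,
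\[
\|W_R^2-I\|_F^2\geq\sum_{x\in R}\Bigl((r_x-1)^2+r_x^2-\tfrac9{16}r_x\Bigr).
\]
The minimum of this quadratic in $r_x$ is $367/2048>1/6$, which proves \eqref{eq:Rlower}.

Next, we bound the other edges at the matched points. Let $\sigma_x=\sum_yW_{xy}$, so that $\sum_x\sigma_x^2=\|W\one\|^2=O(\theta^2N)$. Let $x$ be matched to $x'$. Define $a_x\in\R^X$ by $a_x(x)=0$ and $a_x(z)=W_{x'z}$ for $z\neq x$, and let $b_x=\sum_za_x(z)z$. For $z\neq x$,
\[
\langle g_x,z\rangle=\bigl((I+W)H\bigr)_{xz}=\beta(1+\sigma_x)-(W^2)_{xz}
\leq\beta(1+\sigma_x)-\tfrac34a_x(z).
\]
Multiplying by $a_x(z)$ and summing gives
\[
\tfrac34\|a_x\|^2\leq\beta(1+\sigma_x)\sigma_{x'}-\langle g_x,b_x\rangle
\leq\beta(1+\sigma_x)\sigma_{x'}+\|g_x\|^2+\tfrac14\|b_x\|^2.
\]
Since $a_x$ is nonnegative, \eqref{eq:Gram} gives $\|b_x\|^2\leq\|a_x\|^2+\beta\sigma_{x'}^2$. We substitute this bound and sum over all matched $x$. By Lemma~\ref{lem:cubic},
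\[
Y:=\sum_{x\notin R}\|a_x\|^2=O(\theta^3+\beta\theta^2N)=O(\theta^3).
\]
Now $N-2\leq\tr W^2\leq2\sum_iw_i^2+2Y+\tr W_R^2$ and $N=2m+|R|$. Therefore,
\begin{equation}\label{eq:split}
2\sum_i(1-w_i^2)+\bigl(|R|-\tr W_R^2\bigr)\leq O(\theta^3).
\end{equation}

The negative terms of the sum in \eqref{eq:split} have total absolute value $O(\beta N)=O(\theta)$. Thus, $|R|-\tr W_R^2\leq O(\theta^3)$. By \eqref{eq:hsum}, the eigenvalues of $W_R$ satisfy $\sum|h(\lambda)|=O(\theta^3)$. Also, \eqref{eq:norm} gives
\[
(1-\lambda^2)^2=|1-\lambda|\,|h(\lambda)|\leq(2+\beta|R|)\,|h(\lambda)|.
\]
Summing and using \eqref{eq:Rlower}, we obtain
\[
|R|/6\leq O(\theta^3)(2+\beta|R|)=O(\theta^3)+O(\eps^3)|R|.
\]
Since $c_0$ is small, $|R|=O(\theta^3)$. It follows that $\beta|R|=O(\eps^3)$, and we may assume that
\begin{equation}\label{eq:Rnorm}
\|W_R\|\leq1.01.
\end{equation}
In particular, $\tr W_R^2=O(\theta^3)$. Returning to \eqref{eq:split}, we get $\sum_i\max\{1-w_i^2,0\}=O(\theta^3)$. Together with the bound on $|R|$, this proves the first assertion.
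\end{proof}

We next find many dependencies that take opposite values on the two ends of every heavy edge.

\begin{lemma}\label{lem:dependencies}
Let $e=\lceil k/2+|R|/50\rceil$. There are vectors $\xi_u\in\R^e$, for $u\in X$, whose Gram matrix $P$ satisfies $HP=0$, and for which
\[
\xi_{y_i}=-\xi_{x_i},\qquad
\sum_iw_i\,\xi_{x_i}\xi_{x_i}^T=I,\qquad
\sum_{u\in R}\|\xi_u\|^2=O(\theta^3).
\]
\end{lemma}
\begin{proof}
Let $\ell$ be the number of eigenvalues of $W_R$ that are at least $0.98$. Since $\tr W_R=0$, its eigenvalues satisfy $\sum|\lambda|\geq1.96\ell$. For $|\lambda|\leq1.01$, we have $(1-\lambda^2)^2\leq2(1-|\lambda|)+0.03$. Hence, \eqref{eq:Rlower} and \eqref{eq:Rnorm} give
\[
|R|/6\leq2.03|R|-3.92\ell,
\]
and so $\ell\leq0.48|R|$. Let $U\subseteq\R^R$ be spanned by the eigenvectors of $W_R$ with eigenvalues less than $0.98$. Then $\dim U\geq0.52|R|$, and $c^TH_Rc\geq\|c\|^2/50$ for $c\in U$.

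Consider the vectors $\varphi\in\R^X$ that satisfy $\varphi(y_i)=-\varphi(x_i)$ for all $i$ and whose restriction to $R$ lies in $U$. They form a space of dimension
\[
m+\dim U\geq\frac{N-|R|}2+0.52|R|=n+\frac k2+\frac{|R|}{50}.
\]
This space therefore contains an $e$-dimensional space $V$ of dependencies. For $\varphi\in V$, write $\varphi=\widehat\varphi+c$, where $c$ is supported on $R$ and $\widehat\varphi$ vanishes on $R$. Since $H\varphi=0$ and $\one^T\widehat\varphi=0$,
\begin{equation}\label{eq:cbound}
\|c\|^2\leq50\,c^THc=50\,\widehat\varphi^TH\widehat\varphi=50\,\widehat\varphi^T(I-W)\widehat\varphi.
\end{equation}
In particular, $\sum_iw_i\varphi(x_i)^2$ is a positive definite quadratic form on $V$. Choose an orthonormal basis $\varphi_1,\ldots,\varphi_e$ for this form, and let $\xi_u=(\varphi_1(u),\ldots,\varphi_e(u))$. Then $P=\sum_j\varphi_j\varphi_j^T$, and all assertions except the last follow.

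Let $\widehat P=\sum_j\widehat\varphi_j\widehat\varphi_j^T$. Since $w_i\geq3/4$, we have $\|\widehat P\|\leq8/3$ and $\tr\widehat P\leq8e/3$. Also, $1-\lambda\leq3+|h(\lambda)|$ for every real $\lambda$. Summing \eqref{eq:cbound} over the basis gives
\[
\sum_{u\in R}\|\xi_u\|^2\leq50\tr\bigl((I-W)\widehat P\bigr)
\leq50\Bigl(8e+\frac83\sum_\lambda|h(\lambda)|\Bigr),
\]
where $\lambda$ runs over the eigenvalues of $W$. Lemmas~\ref{lem:cubic} and~\ref{lem:matching} show that both $e$ and the last sum are $O(\theta^3)$.
\end{proof}

Switching a matched pair means exchanging the names $x_i$ and $y_i$. A single dependency in $V$ can be made nonnegative on all the points $x_i$ by switching, but different dependencies need different switchings. We handle them together by taking the absolute values of the entries of $P$. The resulting matrix need not be positive semidefinite, so we bound it entrywise by one that is.

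\begin{lemma}\label{lem:switch}
The integer $e$ in Lemma~\ref{lem:dependencies} satisfies $e\leq(1+O(\eps))\theta^2$.
\end{lemma}
\begin{proof}
Let $t=n\theta/e$. For $u\in X$, let
\[
\gamma_u=\min\{1,\delta_u/\eps\},\qquad
d_u=\max\bigl\{1,\sqrt{t\gamma_u}\,\|\xi_u\|\bigr\},\qquad
\psi_u=\frac1{\sqrt2}\left(\frac{\sqrt t}{d_u}\,\xi_u\otimes\xi_u,\ \frac{d_u}{\sqrt t}\right).
\]
The Gram matrix $\Psi$ of the vectors $\psi_u$ satisfies
\[
\Psi_{uv}=\frac12\left(\frac{tP_{uv}^2}{d_ud_v}+\frac{d_ud_v}t\right)\geq|P_{uv}|.
\]
Thus, $\Lambda=\Psi-P$ has nonnegative entries. Since $H$, $\Psi$, and $P$ are positive semidefinite and $HP=0$,
\[
0\leq\tr(H\Psi)=\tr(H\Lambda)
\leq\tr\Lambda-2\sum_iw_i\Lambda_{x_iy_i}+\beta\Bigl\|\sum_u\psi_u\Bigr\|^2.
\]
We have $\psi_{y_i}=\psi_{x_i}$ and $\xi_{y_i}=-\xi_{x_i}$. Hence, $\Lambda_{y_iy_i}=\Lambda_{x_ix_i}$ and $\Lambda_{x_iy_i}=\Lambda_{x_ix_i}+2\|\xi_{x_i}\|^2$. Using $\sum_iw_i\|\xi_{x_i}\|^2=e$, we obtain
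\begin{equation}\label{eq:main}
4e\leq\sum_u\delta_u\Lambda_{uu}+\beta\Bigl\|\sum_u\psi_u\Bigr\|^2.
\end{equation}

To bound the first term, let $s=t\|\xi_u\|^2$, so that
\[
\Lambda_{uu}=\frac1{2t}\left(\frac s{d_u}-d_u\right)^2.
\]
There are three cases. If $s\leq1$, then $d_u=1$ and $\Lambda_{uu}\leq1/(2t)$. If $s>1$ and $\delta_u\geq\eps$, then $d_u^2=s$ and $\Lambda_{uu}=0$. If $s>1$ and $\delta_u<\eps$, then $u$ is matched and $\delta_us/\eps\leq d_u^2\leq s$, so
\[
\delta_u\Lambda_{uu}\leq\frac{\delta_us^2}{2td_u^2}\leq\frac\eps2\|\xi_u\|^2.
\]
Since $\sum_{u\notin R}\|\xi_u\|^2\leq8e/3$, Lemma~\ref{lem:matching} gives
\begin{equation}\label{eq:first}
\sum_u\delta_u\Lambda_{uu}=O(\theta^3/t+\eps e)=O(\eps e).
\end{equation}

For the second term, let $Z=\sum_u\sqrt{\gamma_u}\,\|\xi_u\|$. We apply Cauchy-Schwarz separately to the matched points and to $R$. Since $|R|\leq50e$,
\[
Z\leq\Bigl(\frac{8e}{3\eps}\sum_{u\notin R}\delta_u\Bigr)^{1/2}
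+\Bigl(50e\sum_{u\in R}\|\xi_u\|^2\Bigr)^{1/2}
=O\bigl(\sqrt{e\theta^3/\eps}\bigr).
\]
Hence, $\sqrt\beta\,Z=O(\eps\sqrt e)$. The definition of $d_u$ gives $\sum_ud_u\leq N+\sqrt t\,Z$. A point with $\delta_u<\eps$ lies on a heavy edge of weight greater than $1-\eps$, while a point with $\delta_u\geq\eps$ has $d_u\geq\sqrt t\,\|\xi_u\|$. Therefore,
\[
0\preceq\sum_{\delta_u<\eps}\frac{\xi_u\xi_u^T}{d_u}\preceq\frac2{1-\eps}I,
\qquad
\Bigl\|\sum_{\delta_u\geq\eps}\frac{\xi_u\xi_u^T}{d_u}\Bigr\|_F\leq\frac Z{\sqrt t}.
\]
These estimates give
\[
2\Bigl\|\sum_u\psi_u\Bigr\|^2\leq\left(\frac{2\sqrt{te}}{1-\eps}+Z\right)^2+\left(\frac N{\sqrt t}+Z\right)^2.
\]
Now $\beta=(1+O(\eps))\theta/n$, and Lemma~\ref{lem:cubic} gives $N=(2+O(\eps))n$. Thus, $\beta te=(1+O(\eps))\theta^2$ and $\beta N^2/t=(4+O(\eps))e$. It follows that
\begin{equation}\label{eq:second}
\beta\Bigl\|\sum_u\psi_u\Bigr\|^2\leq2\theta^2+2e+O(\eps)(\theta^2+e).
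\end{equation}
Substituting \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:main} gives $2e\leq2\theta^2+O(\eps)(\theta^2+e)$. Since $c_0$ is small, the result follows.
\end{proof}

\begin{theorem}\label{thm:exact}
There are absolute constants $c_0,C_0>0$ such that, for $1/2\leq\theta\leq c_0n^{1/4}$,
\[
E(n,\theta)\leq2\left\lfloor\left(1+C_0(\theta^4/n)^{1/3}\right)\theta^2\right\rfloor\leq3\theta^2.
\]
Moreover, if $\theta\to\infty$ and $\theta=o(n^{1/4})$, then $E(n,\theta)=(2+o(1))\theta^2$.
\end{theorem}
\begin{proof}
We may assume that $E(n,\theta)\geq1$. Let $k=\min\{E(n,\theta),n\}$, and take a $(\theta/n)$-code of size $2n+k$. Lemma~\ref{lem:cubic} gives $k=O(\theta^3)=O(\eps^3n)$, so $k<n$ and $k=E(n,\theta)$. Since $k\leq2e$ and $e$ is an integer, Lemma~\ref{lem:switch} proves the first inequality. The second holds after decreasing $c_0$.

Now let $\theta\to\infty$ with $\theta=o(n^{1/4})$, and fix an integer $\kappa\geq3$. By the prime number theorem, there is a prime $p=(1-2/\kappa+o(1))\theta$. Since $\kappa p^2=o(n)$ and $(\kappa-2)/(\kappa-1)<1$, the code in Theorem~\ref{thm:quadlower} is eventually a $(\theta/n)$-code. Hence,
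\[
E(n,\theta)\geq\bigl(2(1-2/\kappa)^2-o(1)\bigr)\theta^2.
\]
As $\kappa$ is arbitrary, this matches the upper bound.
\end{proof}

\begin{corollary}\label{cor:fixed}
For each fixed $\theta\geq1/2$ and all sufficiently large $n$,
\[
M(n,\theta/n)\leq2n+2\lfloor\theta^2\rfloor.
\]
\end{corollary}
\begin{proof}
For large $n$, the floor in Theorem~\ref{thm:exact} equals $\lfloor\theta^2\rfloor$.
\end{proof}

\begin{corollary}\label{cor:binary}
Let $j\geq1$ with $j=o(n^{1/4})$. Every binary code of length $n$ and minimum distance at least $(n-j)/2$ has at most $2n+(2+o(1))j^2$ words.
\end{corollary}
\begin{proof}
Replacing the two symbols by $\pm n^{-1/2}$ gives a $(j/n)$-code in $\R^n$, and Theorem~\ref{thm:exact} applies.
\end{proof}

\section{The jump in the excess}\label{sec:jump}
We now combine the two upper bounds with the two constructions. We use Bertrand's postulate, which provides a prime in $[x,2x]$ for every real $x\geq1$.

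\begin{theorem}\label{thm:jump}
There are absolute constants $c_0,c_1>0$ such that, for all sufficiently large $n$,
\[
E(n,\theta)\asymp
\begin{cases}
\theta^2,&1\leq\theta\leq c_0n^{1/4},\\
\theta^3,&16n^{1/4}\leq\theta\leq c_1n^{1/3}.
\end{cases}
\]
\end{theorem}
\begin{proof}
In the first range, Theorem~\ref{thm:exact} gives the upper bound. If $\theta<24$, a regular simplex and its negative give $E(n,\theta)\geq2$. If $\theta\geq24$, choose a prime $p\in[\theta/8,\theta/4]$. Theorem~\ref{thm:quadlower} gives $E(n,\theta)\geq2p(p-2)=\Omega(\theta^2)$.

In the second range, Lemma~\ref{lem:cubic} gives $\min\{E(n,\theta),n\}=O(\theta^3)$. For small $c_1$, this bound is less than $n$, so $E(n,\theta)=O(\theta^3)$. For the lower bound, choose a prime $p\in[\theta/16,\theta/8]$. Then $4p^3\leq n\leq p^4$, and Theorem~\ref{thm:cubiclower} gives $E(n,\theta)\geq2p^2(p-1)=\Omega(\theta^3)$.
\end{proof}

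\begin{theorem}\label{thm:tammes}
The estimate \eqref{eq:introrho} holds for all sufficiently large $n$ and all $1\leq k\leq n$. Moreover, if $k\to\infty$ and $k=o(n^{1/2})$, then
\[
\rho(n,2n+k)=(1+o(1))\frac{\sqrt{k/2}}n.
\]
\end{theorem}
\begin{proof}
Let $\theta=n\rho(n,2n+k)$, so that $E(n,\theta)\geq k$. Corollary~\ref{cor:fixed} gives $E(n,1/2)=0$ for large $n$, so $\theta>1/2$. By Theorem~\ref{thm:exact},
\[
\theta\geq\min\bigl\{\sqrt{k/3},\,c_0n^{1/4}\bigr\}.
\]
Also, either $\theta>n/100$ or Lemma~\ref{lem:cubic} applies. In both cases, $\theta=\Omega(k^{1/3})$. This proves the three lower bounds.

For the upper bounds, first let $k\leq n^{1/2}$. Choose a prime $p\in[\sqrt k+2,2\sqrt k+4]$. Then $4p^2\leq n$ and $2p(p-2)\geq k$, so Theorem~\ref{thm:quadlower} gives $\theta\leq4p=O(\sqrt k)$.

Next, let $n^{1/2}\leq k\leq n/32$. Let $K=\max\{k,n^{3/4}\}$, and choose a prime $p\in[K^{1/3},2K^{1/3}]$. Then $4p^3\leq n\leq p^4$ and $2p^2(p-1)\geq k$. Theorem~\ref{thm:cubiclower} gives $\theta\leq16K^{1/3}$.

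Finally, let $n/32<k\leq n$, and choose a prime $p\in[n^{1/3}/2,n^{1/3}]$. After normalization, Lemma~\ref{lem:quadric} gives $p^4\geq3n$ unit vectors in dimension at most $n$ with inner products at most $1/(p(p-1))$. Hence, $\theta=O(n^{1/3})=O(k^{1/3})$.

For the last assertion, fix $0<\eta<1$. Theorem~\ref{thm:exact} shows that eventually
\[
E\bigl(n,(1-\eta)\sqrt{k/2}\bigr)<k<E\bigl(n,(1+\eta)\sqrt{k/2}\bigr).\qedhere
\]
\end{proof}

The Welch bound \cite{Welch} states that among $n+e$ unit vectors in $\R^n$, some two have inner product of absolute value at least $\sqrt{e/(n(n+e-1))}$. Thus, for $k\leq n$, an antipodal code of size $2n+k$ has maximum inner product $\Omega(\sqrt k/n)$. By Theorem~\ref{thm:tammes}, antipodal codes miss the optimum by an unbounded factor when $k/\sqrt n\to\infty$. When $k\to\infty$ and $k=o(\sqrt n)$, the antipodal codes of Theorem~\ref{thm:quadlower} are asymptotically optimal.

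\section{Further questions}\label{sec:questions}
Theorem~\ref{thm:jump} locates the jump only up to a constant factor, and it does not give the leading constant in the cubic range.

\begin{question}
Is there a constant $\tau$ such that $E(n,an^{1/4})$ is $O_a(n^{1/2})$ for every fixed $a<\tau$ and has order $n^{3/4}$ for every fixed $a>\tau$? Does $E(n,\theta)/\theta^3$ converge when $\theta/n^{1/4}\to\infty$ and $\theta=o(n^{1/3})$?
\end{question}

Corollary~\ref{cor:fixed} is asymptotically sharp as $\theta$ grows, but it need not be exact for each $\theta$. For example, together with \cite[Theorem 2]{BC} and \eqref{eq:pad}, it places every limit point of $n\rho(n,2n+4)$ in $[\sqrt2,3/2]$.

\begin{question}
For fixed $k$, is $\rho(n,2n+2k)$ asymptotic to the least maximum inner product of an antipodal code of the same size?
\end{question}

Our constructions are not binary, so they do not show that Corollary~\ref{cor:binary} is sharp.

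\begin{question}
Can a binary code of length $n$ and minimum distance at least $(n-j)/2$ have $2n+\Omega(j^3)$ words when $j$ has order $n^{1/4}$?
\end{question}

\end{document}
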